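\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\epsilon}{\varepsilon}

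\title[Marked length spectrum of singular-hyperbolic attracting sets]
{On the marked length spectrum of singular-hyperbolic attracting sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The periods of closed orbits determine the smooth structure of several classes of uniformly hyperbolic flows. We solve the corresponding problem for singular-hyperbolic attracting sets of $C^2$ flows, in any ambient dimension and with no assumption on the regularity of the stable foliation. An orbit equivalence that preserves periods on the support of an ergodic physical measure containing a singularity is smooth in the unstable direction and preserves unstable multipliers, unless both separatrices of some singularity fall on critical elements. In particular, the periods determine the unstable multipliers and the metric entropy of the classical Lorenz attractor. An example shows that the exception cannot be removed.
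\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The system of Lorenz \cite{Lo},
\begin{equation}\label{eq:lorenz}
\dot X=10(Y-X),\qquad \dot Y=28X-Y-XZ,\qquad \dot Z=XY-\tfrac83Z,
\end{equation}
has an attractor in which closed orbits accumulate on an equilibrium. This structure was first described through the geometric models of \cite{ABS,GW}, and Tucker \cite{Tu} confirmed that \eqref{eq:lorenz} realizes one of them. Morales, Pacifico and Pujals \cite{MPP} isolated the underlying property, singular-hyperbolicity. Its ergodic theory is now well developed; see \cite{APPV,AM19,PYY} and the recent papers \cite{LL,PYYZ}.

Guckenheimer and Williams \cite{GW} classified geometric Lorenz attractors up to orbit equivalence. Such an equivalence forgets both the periods and the multipliers of closed orbits. Periods are invariants of topological conjugacy. Multipliers, which govern the statistics of typical orbits, depend a priori on the differentiable structure. The \emph{marked length spectrum problem} asks whether the periods determine the multipliers.

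For uniformly hyperbolic flows this problem has a long history. The version for geodesic flows was posed by Burns and Katok \cite{BK} and solved on surfaces by Otal \cite{Ot} and Croke \cite{Cr}. For Anosov flows in dimension three, the contact case is due to Feldman and Ornstein \cite{FO}. The volume preserving case is due to Gogolev and Rodriguez Hertz \cite{GR}, with suspensions of constant roof as the exception, and dissipative flows are treated in \cite{GLR}. Contact Axiom~A flows are considered in \cite{FL}. These works are the closest to ours, and none of them allows singularities. We know of no earlier result with singularities, even for \eqref{eq:lorenz}.

Here we solve the problem for singular-hyperbolic attracting sets. The starting point is the argument with which Araujo \cite{Ar} bounds the number of physical measures. The unstable manifolds of such a measure cross the stable manifold of a singularity. They approach it along one of only two sides, and objects arriving on the same side are joined by stable leaves. In \cite{Ar} this identifies measures. We use it to compare the times along two orbits joined by a stable leaf, only one of which has just passed the singularity. The difference is the logarithm of the distance to the stable manifold, up to a H\"older error, and it can be read from the periods. So the equivalence is asymptotic to a power law at one point. We then spread this information to the whole unstable manifold.

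\subsection{Definitions and statements of results}

Let $M$ be a compact Riemannian manifold with $\dim M\ge3$, and let $G$ be a $C^2$ vector field on $M$ with flow $\phi_t$. The \emph{critical elements} of $G$ are its singularities and its periodic orbits.

\subsubsection{Singular-hyperbolic attracting sets}

An \emph{attracting set} is a set $\Lambda=\bigcap_{t>0}\overline{\phi_t(U)}$, where $U$ is open and $\overline{\phi_t(U)}\subset U$ for $t>0$. It is \emph{singular-hyperbolic} if its singularities are hyperbolic and there is a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^{cu}=2$, such that for some $C,\nu>0$ and all $x\in\Lambda$, $t\ge0$,
\begin{gather*}
\|D\phi_t|E^s_x\|\le Ce^{-\nu t},\qquad
\|D\phi_t|E^s_x\|\cdot\|D\phi_{-t}|E^{cu}_{\phi_tx}\|\le Ce^{-\nu t},\\
J_t(x):=|\det (D\phi_t|E^{cu}_x)|\ge C^{-1}e^{\nu t}.
\end{gather*}
Every point $x$ near $\Lambda$ has a local stable leaf $W^{ss}_{\loc}(x)$ of uniform size, contained in a global stable leaf $W^{ss}(x)$. The orbit of a stable leaf is a \emph{weak stable leaf}. We reserve $W^s$ and $W^u$ for the invariant manifolds of critical elements.

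A periodic orbit $\gamma\subset\Lambda$ has a period $\per(\gamma)$ and an \emph{unstable multiplier} $m(\gamma)=J_{\per(\gamma)}(x)$, where $x\in\gamma$. A singularity $\sigma$ is \emph{Lorenz-like} if the eigenvalues of $DG(\sigma)|E^{cu}_\sigma$ satisfy $-\lambda^u<\lambda^s<0<\lambda^u$. Then $W^u(\sigma)\setminus\{\sigma\}$ consists of two orbits, the \emph{separatrices} of $\sigma$.

\subsubsection{Physical measures}

An invariant probability is \emph{physical} if it gives the forward time averages of a set of points of positive volume. We write $\ent$ for the entropy of the time-one map, and we use the following known results.

\begin{proposition}\label{pr:known}
Let $\Lambda$ be a singular-hyperbolic attracting set.
\begin{enumerate}
\item Every invariant probability $\eta$ on $\Lambda$ satisfies $\ent(\eta)\le\int\log J_1\,d\eta$. Equality holds exactly for the convex combinations of the finitely many ergodic physical measures. The entropy is upper semicontinuous in $\eta$.
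\item A singularity in the $\omega$-limit set of a regular point of $\Lambda$ is Lorenz-like.
\item Let $\mu$ be an ergodic physical measure and $A=\supp\mu$. There is a periodic orbit $p$ such that $W^u(p)$ and $W^s(p)\cap A$ are dense subsets of $A$. There are horseshoes $K_n\subset A$, homoclinically related to $p$, whose topological entropies tend to $\ent(\mu)$ and all of whose invariant probabilities tend to $\mu$.
\end{enumerate}
\end{proposition}

Item (1) follows from Ruelle's inequality, \cite[Theorem 3.2]{Ar} and \cite{PYY}. Item (2) is \cite[Proposition 1.3]{Ar}. Item (3) is Katok's theorem \cite{Ka} applied to an SRB measure; see \cite{LSWW,PYY} for flows with singularities, and \cite[Section 3.3.2]{Ar}.

Suppose that $A$ contains a singularity. We call $\mu$ \emph{non-exceptional} if, for some $p$ as in item (3), there are a singularity $\sigma\in A$ and a separatrix $\Gamma$ of $\sigma$ with
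\begin{equation}\label{eq:nonexc}
W^u(p)\cap W^s(\sigma)\ne\emptyset
\qquad\text{and}\qquad
\Gamma\cap\bigcup_{y\in W^u(p)}W^{ss}(y)\neq\emptyset .
\end{equation}
Otherwise $\mu$ is \emph{exceptional}.

\subsubsection{Statements of the results}

Let $\Lambda'$ be a singular-hyperbolic attracting set of a second $C^2$ vector field $G'$, possibly on a manifold of different dimension. An \emph{equivalence} is a homeomorphism $h$ from $A$ onto an invariant set $A'\subset\Lambda'$ which sends oriented orbits onto oriented orbits. It \emph{preserves periods} if $\per(h\gamma)=\per(\gamma)$ for every periodic orbit $\gamma\subset A$.

\begin{maintheorem}\label{th:A}
Let $\mu$ be a non-exceptional ergodic physical measure of a singular-hyperbolic attracting set, with $p$ and $\sigma$ as in \eqref{eq:nonexc}. Let $h:\supp\mu\to A'$ be an equivalence which preserves periods. Then:
\begin{enumerate}
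\item $h$ sends $W^u(p)$ onto $W^u(hp)$. If both vector fields are $C^r$, $2\le r\le\infty$, then $h$ induces $C^r$ diffeomorphisms between local transversals to the flows in these surfaces.
\item $m(h\gamma)=m(\gamma)$ for every periodic orbit $\gamma\subset\supp\mu$ whose stable manifold meets $W^u(p)$.
\item The singularities $\sigma$ and $h\sigma$ have the same unstable eigenvalue.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{co:B}
In the setting of Theorem~\ref{th:A}, the following hold.
\begin{enumerate}
\item If $h\circ\phi_t=\phi'_t\circ h$ for all $t$, then $h_*\mu$ is a physical measure.
\item In general, $A'$ contains the support of an ergodic physical measure. If there is only one such measure, for instance if $\Lambda'$ is transitive, then it has the same entropy and the same positive Lyapunov exponent as $\mu$.
\end{enumerate}
\end{maincorollary}

Exceptional measures require two saddle connections.

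\begin{maintheorem}\label{th:C}
The support of an exceptional measure contains a singularity each of whose separatrices lies in the stable manifold of a critical element.
\end{maintheorem}

We make some comments on these statements.
\begin{enumerate}
\item The connections in Theorem~\ref{th:C} are not transverse. Hence Kupka--Smale vector fields have no exceptional measures.
\item The physical measure of the attractor of \eqref{eq:lorenz} is non-exceptional, and item (2) of Theorem~\ref{th:A} covers all its periodic orbits; see Subsection~\ref{ss:lorenz}.
\item Stable multipliers are not determined by the periods; see Remark~\ref{rm:stable}.
\end{enumerate}

The hypothesis on $\mu$ cannot be dropped.

\begin{maintheorem}\label{th:D}
There are two $C^\infty$ three-dimensional flows with singular-hyperbolic attracting sets, and a period preserving equivalence between the supports of two exceptional measures, for which item (2) of Theorem~\ref{th:A} fails.
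\end{maintheorem}

Besides \cite{Ar}, the proofs borrow several ideas. Recovering temporal distances from periods is classical; see \cite{Ot,FMT}. The logarithmic passage time was used to prove mixing in \cite{LMP,AMV}. Spreading smoothness from one point goes back to Sullivan; see \cite{APP} for interval maps. We control distortion by trimming arcs, as is done with homogeneity strips for billiards \cite{CM}. The difficulty here is that the only point where we have information is singular, so the trimming must be done for both flows at once and at a small polynomial cost.

\subsection{Possible extension of the results}

\subsubsection{Conjugacies of exceptional measures}

The example in Theorem~\ref{th:D} relies on an unbounded coboundary, which a continuous time preserving map should not allow.

\begin{conjecture}
If $h\circ\phi_t=\phi'_t\circ h$, then $h_*\mu$ is physical for exceptional measures as well.
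\end{conjecture}

\subsubsection{Larger center-unstable dimension}

When $\dim E^{cu}>2$, the passage time records only one coordinate. We do not know whether this is enough.

\begin{conjecture}
Item (2) of Theorem~\ref{th:A}, with $m$ the unstable Jacobian, holds for generic sectional-hyperbolic attractors containing a singularity.
\end{conjecture}

\subsection{Organization of the text}

Section~\ref{se:examples} describes the examples and proves Theorem~\ref{th:D}. Section~\ref{se:oneflow} studies a single flow and proves Theorem~\ref{th:C}. Section~\ref{se:twoflows} proves Theorem~\ref{th:A} and Corollary~\ref{co:B}.

\section{Description of the examples}\label{se:examples}

\subsection{Lorenz attractors are not exceptional}\label{ss:lorenz}

Consider a geometric Lorenz attractor whose quotient map $f:[-1,1]\setminus\{0\}\to[-1,1]$ satisfies $f(0^\pm)=\mp1$ and $f(\pm1)\in(-1,1)$. Assume that the iterates of every interval cover $(-1,1)$. This class contains the attractor of \eqref{eq:lorenz}; see \cite{Tu,LMP}.

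An arc of $W^u(p)$ in the cross-section projects onto an interval. So every stable leaf over $(-1,1)$ meets $W^u(p)$. The leaf over $0$ lies in $W^s(\sigma)$, and the leaves over $f(\pm1)$ meet the separatrices. This gives \eqref{eq:nonexc}. All periodic points of $f$ lie in $(-1,1)$, so the stable manifold of every periodic orbit meets $W^u(p)$.

\subsection{Equal periods and different multipliers}\label{ss:counter}

We prove Theorem~\ref{th:D}. As in the sharp example of \cite[Section 2.3]{Ar}, we use a Lorenz map with repelling fixed points at both ends of the interval.

\subsubsection{The flows}

Take the linear field $(x,-10y,-\frac23z)$ in the unit cube and the section $S=[-1,1]^2\times\{1\}$. The point $(x,y,1)$ leaves the cube after time $-\log|x|$, at height $z=|x|^{2/3}$. Let $\psi:[0,1]\to[-1,1]$ be a $C^\infty$ diffeomorphism with $\psi'>3/2$. The geometric construction \cite[Section 3.3]{AP} returns these orbits to $S$ with return map
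\begin{equation}\label{eq:return}
(x,y)\mapsto\Big(f(x),\ \tfrac12\sgn x+\tfrac14y|x|^{10}\Big),
\qquad f(x)=\sgn(x)\,\psi(|x|^{2/3}).
\end{equation}
The map $f$ is expanding, has two full branches and fixes $\pm1$.

To obtain an attracting set, extend $f$ to the circle $\RR/4\ZZ$ by a second expanding Lorenz map on $[1,3]$, matching smoothly at the common fixed points. Apply the same construction to this piece, with its own singularity. The result is a singular-hyperbolic attracting set. The absolutely continuous invariant measure of $f$ on $[-1,1]$ gives an ergodic physical measure $\mu_\psi$ whose support contains the origin. The separatrices meet $S$ over $\pm1$, and these two points have no preimages other than themselves. So $\mu_\psi$ is exceptional.

\subsubsection{The periods}

By rescaling the field outside the cube, we can make the return from height $z$ take the time
\[
K-\frac32\log\frac{1-\psi(z)^2}{z(1-z^3)} ,
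\]
where $K$ is a large constant. This function is $C^\infty$ and positive on $[0,1]$. The total return time is then
\[
K+u(f(x))-u(x),\qquad u(x)=-\tfrac32\log(1-x^2),
\]
for $0<|x|<1$, and it is $K-\frac32\log f'(1)$ at $x=\pm1$. Hence a periodic point of $f$ of period $n$ in $(-1,1)$ gives a closed orbit of period $nK$, whatever $\psi$ is.

Let $\psi_0(z)=2z-1$, and let $\{\pm x_0\}$ be the orbit of period two of the corresponding map $f_0$. Put $z_0=x_0^{2/3}$. Choose $\psi_1$ equal to $\psi_0$ near $0$ and $1$, with $\psi_1(z_0)=\psi_0(z_0)$ and $\psi_1'(z_0)\ne2$. The maps $f_0$ and $f_1$ are conjugate by the increasing homeomorphism which matches itineraries. Corresponding closed orbits have equal periods. The two orbits over $\{\pm x_0\}$ correspond to each other and have different multipliers $f_i'(x_0)^2$.

\subsubsection{The equivalence}

We argue as in \cite{GW}. A point of $\supp\mu_{\psi_i}\cap S$ corresponds to a backward orbit of $f_i$, stopped if it reaches $0^\pm$. So the conjugacy lifts to a homeomorphism between these two sets which commutes with the return maps. Extend it along orbits outside the cube by rescaling time linearly.

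Corresponding passages through the cube have durations $T_0,T_1$ which tend to infinity together. Match their first and last $\min\{T_0,T_1\}/3$ units of time by translations, and match the middle parts linearly. This extends continuously to the singularity and its invariant manifolds. We obtain the required equivalence, and Theorem~\ref{th:D} is proved.

\begin{remark}\label{rm:stable}
Take a geometric Lorenz flow whose return map has the form \eqref{eq:return} and whose return time depends only on $x$. Replace $1/4$ by $1/8$ and keep the return time. The construction above gives a period preserving equivalence which changes all stable multipliers.
\end{remark}

\section{Unstable manifolds near the singularities}\label{se:oneflow}

In this section $A$ is a compact invariant subset of a singular-hyperbolic attracting set $\Lambda$, $p\subset A$ is a periodic orbit, and $W=W^u(p)$. We assume:
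\begin{enumerate}
\item[(S)] $W$ and $W^s(p)\cap A$ are dense subsets of $A$, and all singularities in $A$ are Lorenz-like.
\end{enumerate}
The letters $C,c,\theta$ denote positive constants, and $\theta\le1$ is decreased when necessary. We write $a\asymp b$ if $a/b$ is bounded above and below, and $W^s(\sing)$ for the union of the stable manifolds of the singularities.

We use the following facts; see \cite{AP}, \cite{AM17} and \cite[Sections 2 and 6]{AM19}.
\begin{itemize}
\item On $\Lambda$ we have $G\in E^{cu}$, and $W$ is a $C^2$ surface tangent to $E^{cu}$.
\item The bundle $E^{cu}$ is H\"older, so $J_t=\exp\int_0^tj\circ\phi_s\,ds$ with $j$ H\"older on $\Lambda$.
\item The local stable leaves form a H\"older foliation of a neighborhood of $\Lambda$.
\item On this neighborhood there is a cone field around $E^{cu}$ which is invariant for large times. The area of planes in the cones grows exponentially.
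\end{itemize}

The \emph{flux} of a curve $c$ is $|c|=\int\|\dot c\wedge G\|$. A \emph{cone curve} is a curve in a cross-section whose tangent spans, together with $G$, a plane in the cone. A \emph{$u$-arc} is an arc contained in $A$ and in a cross-section, and tangent to $E^{cu}$. A map $x\mapsto\phi_{t(x)}(x)$ multiplies the flux element of a $u$-arc by $J_{t(x)}(x)$.

\subsection{The passage near a Lorenz-like singularity}

Let $\sigma\in A$ be a singularity and $\lambda=\lambda^u$ its unstable eigenvalue. The manifold $W^s(\sigma)$ has codimension one. At regular points of $\Lambda$ it is tangent to $E^s\oplus\RR G$, so $u$-arcs cross it transversally. Moreover $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$; see \cite[Remark 1.4]{Ar}.

\subsubsection{The two sides}

The local stable leaves through $W^u_{\loc}(\sigma)$ form a locally invariant topological hypersurface. It cuts a neighborhood of $W^u_{\loc}(\sigma)$ into two \emph{sides}, each locally saturated by orbits and by stable leaves. A regular orbit of $\Lambda$ which converges to $\sigma$ arrives along the eigendirection of $\lambda^s$, on one of the two sides. The next lemma is the observation behind \cite[Lemma 3.10]{Ar}.

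\begin{lemma}\label{le:sides}
Two orbits which converge to $\sigma$ on the same side contain points of a common local stable leaf.
\end{lemma}

\begin{proof}
The space of stable leaves in $W^s_{\loc}(\sigma)$ is an interval. The leaf of $\sigma$ divides it into two halves, one on each side. The induced flow moves each half towards the leaf of $\sigma$. So both orbits pass through every leaf of their half that is close enough to $\sigma$.
\end{proof}

\subsubsection{The passage time}

Choose a small box around $\sigma$ and a $C^2$ coordinate $\xi$ on it, with $\{\xi=0\}=W^s_{\loc}(\sigma)$. Orbits leave the box through the \emph{exit sections} $\{\xi=\pm\rho\}$. Write $|q|=\dist(q,\sigma)$. An orbit segment $q_s=\phi_s(q)$, $0\le s\le t$, in the box satisfies the standard estimates
\begin{equation}\label{eq:box1}
|q_s|\le C\big(e^{-\theta s}+e^{-\theta(t-s)}\big),\qquad
\dist\big(q_s,W^u_{\loc}(\sigma)\big)\le Ce^{-\theta s}.
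\end{equation}
The $C^1$ function $d\xi(G)-\lambda\xi$ vanishes on $\{\xi=0\}$ and has derivative $O(|q|)$. Also $DG(q)-DG(\sigma)=O(|q|)$, and $\int_0^t|q_s|\,ds\le C$. Therefore
\begin{equation}\label{eq:box2}
\Big|\frac{d}{ds}\log|\xi(q_s)|-\lambda\Big|\le C|q_s|,\qquad
\|D\phi_s(q)\|\le Ce^{\lambda s},
\end{equation}
where the second bound follows from Gronwall's inequality.

\begin{lemma}\label{le:passage}
Let a $u$-arc in $W$ cross $W^s(\sigma)$. Parametrize it by the flux $x$ measured from the crossing point, and let $\Gamma$ be the separatrix followed by the points $x>0$. Let $S$ be a cross-section at a point $w\in\Gamma$. For small $x>0$, the orbit of $x$ passes near $\sigma$ and reaches $S$ at a point $e(x)$, at a time $t(x)$, with
\[
t(x)=-\lambda^{-1}\log x+\mathrm{const}+O(x^\theta),\qquad \dist(e(x),w)=O(x^\theta).
\]
\end{lemma}

\begin{proof}
Holonomies of bounded time are $C^2$. So we may assume that the arc lies in the box and that $S=\{\xi=\rho\}$. Write $t=t(x)$. By \eqref{eq:box1} and \eqref{eq:box2}, $e^{\lambda t}\asymp1/x$ and $\dist(e(x),w)\le Ce^{-\theta t}$.

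Let $u=\epsilon t$, and let $Q$ be such that the $C^2$ norms of $\phi_{\pm u}$ are $O(e^{Qu})$. Then $\xi(\phi_ux)=a_ux+O(x^2e^{Qu})$, where $a_u$ is the derivative at $x=0$. Letting $x\to0$ in \eqref{eq:box2} with $u$ fixed gives $a_u=ae^{\lambda u}(1+O(e^{-\theta u}))$ for a constant $a>0$. In the same way, for a constant $a'>0$,
\[
\xi(\phi_{-u}e(x))=\xi(\phi_{-u}w)+O(e^{-\theta t+Qu}),\qquad
\xi(\phi_{-u}w)=a'e^{-\lambda u}\big(1+O(e^{-\theta u})\big).
\]
Between the times $u$ and $t-u$, the coordinate $\xi$ is multiplied by $e^{\lambda(t-2u)}(1+O(e^{-\theta u}))$. For small $\epsilon$ these estimates give $a'=axe^{\lambda t}(1+O(e^{-\theta u}))$. This proves the lemma with a smaller $\theta$.
\end{proof}

\subsection{Cross-sections and charts}

Choose finitely many small closed discs transverse to $G$, each inside a slightly larger one, and let $\Sigma$ be their disjoint union. We require that every orbit in $A\setminus W^s(\sing)$ meet the interior of $\Sigma$ at arbitrarily large times. We also require that the exit points of the separatrices be interior points of discs contained in the exit sections. More discs can be added when convenient. The discs are so small that the flux of a cone curve is comparable to the distance between its ends. Weak stable leaves cut each disc in a foliation, whose leaves we again call stable leaves.

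Fix a large $L$. To each $a\in A\cap\Sigma$ we attach a small neighborhood $N$ in the larger disc and a map $P(x)=\phi_{\tau(x)}(x)$ with $\tau\ge L$, called a \emph{chart}.
\begin{itemize}
\item If $a\notin W^s(\sing)$, then $P$ is a $C^2$ Poincar\'e map from $N$ into the interior of $\Sigma$. We put $r\equiv1$.
\item If $a\in W^s(\sigma)$, choose $t_a\ge L$ with $\phi_{t_a}(a)\in W^s_{\loc}(\sigma)$, and put $\zeta=\xi\circ\phi_{t_a}$ and $r=|\zeta|$. The \emph{singular leaf} $\{\zeta=0\}$ is a stable leaf. Off this leaf, $P$ is the first hit on an exit section after time $t_a$. Such a chart is called \emph{singular}.
\end{itemize}
By compactness we keep only finitely many charts, so that every ball of some fixed radius centered in $A\cap\Sigma$ lies in one of the sets $N$. Write $J_P(x)=J_{\tau(x)}(x)$.

\begin{lemma}\label{le:charts}
There is $b\in(0,1]$ such that every chart has the following properties.
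\begin{enumerate}
\item[(a)] $\|D\tau(x)\|+\|D\phi_t(x)\|\le C/r(x)$ for $0\le t\le\tau(x)+1$.
\item[(b)] $P$ sends stable leaves into stable leaves and cone curves to cone curves. It at least doubles their flux, and $J_P\ge c\,r^{-b}$ on $A$.
\item[(c)] In a singular chart, $|\zeta'|\asymp1$ along cone curves parametrized by flux.
\item[(d)] If a $u$-arc $I$ satisfies $|I|\le c\min_Ir$, then $\osc_I\log J_P\le C(|I|/\min_Ir)^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a singular chart, $e^{\lambda\tau}\asymp1/r$. Items (a) and (b) follow from \eqref{eq:box2} and the expansion of area, for $L$ large. Item (c) is transversality. For (d), the orbits of two points of $I$ are at distance at most $Ce^{\lambda t}|I|$ at time $t$, and their exit times differ by at most $C|I|/\min_Ir$. Since $j$ is H\"older and $\int_0^\tau(e^{\lambda t}|I|)^\theta dt\le C(|I|/\min_Ir)^\theta$, item (d) follows. In the other charts $\tau$ is bounded, and the same arguments apply.
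\end{proof}

The next lemma is a forward version of the expansiveness proved in \cite{APPV}, and the argument is the same.

\begin{lemma}\label{le:expansive}
Given a compact set $Q\subset A$ of regular points and $\epsilon_0>0$, there is $\epsilon>0$ with the following property. Let $x\in Q\setminus W^s(\sing)$ and $y\in A$. Suppose their forward orbits stay $\epsilon$-close after an increasing reparametrization of $[0,\infty)$. Then $\phi_u(y)\in W^{ss}_{\loc}(x)$ for some $|u|\le\epsilon_0$.
\end{lemma}

\begin{proof}
After adding discs, we may assume $x=x_0\in\Sigma$. Put $x_{k+1}=P_k(x_k)$, where $x_k$ lies well inside the domain of the chart $P_k$. Project the point of the orbit of $y$ matched with $x_k$ along the flow to the same disc, and call the result $y_k$. Then $\dist(x_k,y_k)\le C\epsilon$.

We have $y_{k+1}=P_k(y_k)$. If the chart is not singular, this is because both orbits stay in one flow tube. If it is singular, both orbits stay in a slightly larger box, in which $|\xi|$ increases, and they reach the same exit section. In this case $x_k$ and $y_k$ also have the same sign of $\zeta$.

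Join $x_0$ to the stable leaf of $y_0$ by a short cone curve. By induction, its $k$-th image is a cone curve from $x_k$ to the leaf of $y_k$ which avoids the singular leaf of $P_k$. So its flux is at most $C\epsilon$ for all $k$. The flux doubles at each step, so the curve is a point.
\end{proof}

\subsection{The neighborhood of a periodic orbit}

For a periodic orbit $\gamma\subset A$, take a small smooth cross-section at $p_0\in\gamma$. Let $R$ be the local return map, $w^s$ and $w^u$ its local invariant manifolds, and $m=m(\gamma)$. The function $g=\log(J_R/m)$ is H\"older and vanishes at $p_0$. For $y\in w^u$ define
\[
\omega(y)=\int_{p_0}^{y}\exp\Big(-\sum_{k\ge1}g\circ R^{-k}\Big),
\]
where the integral is taken with respect to signed flux. Then $\omega\circ R=\pm m\,\omega$, so $\omega$ is a $C^1$ linearizing coordinate. Such a coordinate is unique up to scale. By Sternberg's theorem \cite{St}, it is $C^r$ when $G$ is $C^r$ with $r\ge2$.

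\begin{lemma}\label{le:inclination}
Let $E$ be a $u$-arc through $e\in w^s$. Let $x_n\in E$ be points whose first $n$ iterates stay near $p_0$, with $R^nx_n\to y\in w^u$. Then
\[
|[e,x_n]|=a(e)\,m^{-n}\big(|\omega(y)|+o(1)\big),\qquad a(e)=\exp\Big(-\sum_{k\ge0}g(R^ke)\Big).
\]
The error depends only on $n$ and on $\dist(R^nx_n,y)$.
\end{lemma}

\begin{proof}
Let $q\in[e,x_n]$, and let $\bar q\in w^u$ be the point nearest to $R^nq$. The iterate $R^kq$ is exponentially close, in $n$, to $R^ke$ for $k\le n/2$, and to $R^{k-n}\bar q$ for $k\ge n/2$. Hence
\[
\sum_{k<n}g(R^kq)=\sum_{k\ge0}g(R^ke)+\sum_{k\ge1}g(R^{-k}\bar q)+o(1).
\]
Now compute $|[e,x_n]|$ as an integral over $R^n[e,x_n]$. This arc converges in $C^1$ to $[p_0,y]$.
\end{proof}

By the Inclination Lemma, such points $x_n$ exist for every $y$ near $p_0$ if $e$ is interior to $E$. This is uniform over arcs which extend a fixed distance on both sides of $e$.

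\begin{lemma}\label{le:dense}
Take $\gamma=p$. For each $\delta>0$ there is $T_1$ such that every $u$-arc in $\Sigma$ of flux at least $\delta$ contains a point, at flux distance at least $\delta/4$ from both ends, whose orbit reaches $w^s$ within time $T_1$. In particular, $W^s(p)$ is dense in every $u$-arc.
\end{lemma}

\begin{proof}
By (S), arbitrarily near any $a\in A\cap\Sigma$ there is a local stable leaf contained in $W^s(p)$. If it is near enough, it crosses the middle half of every such arc whose midpoint is near $a$. Its points reach $w^s$ in bounded time. We conclude by compactness.
\end{proof}

\subsection{Exceptional measures}

For three-dimensional flows, the next lemma is contained in \cite[Proposition 3.7]{Ar}.

\begin{lemma}\label{le:cross}
If $A$ contains a singularity, then $W\cap W^s(\sing)\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose not, and fix a small $\delta$. Call a point of $W\cap\Sigma$ \emph{central} if it is the midpoint of a $u$-arc in $W$ of flux $2\delta$. This arc meets no singular leaf and is expanded by the charts. So the image of a central point under a chart containing its arc is central.

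Every orbit in $W$ has central points arbitrarily far in the past, near $p$. Hence $W$ is a union of orbit segments of charts which start at central points. Since $W$ accumulates on a singularity, some of these points lie in singular charts and have arbitrarily small $|\zeta|$. By Lemma~\ref{le:charts}(c), their arcs cross the singular leaf. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Call a point \emph{covered} if it lies in $W^{ss}(y)$ for some $y\in W$. The covered points form an open set saturated by weak stable leaves. By Lemma~\ref{le:cross}, $W$ meets $W^s(\sigma)$ for some $\sigma$. Let $\Gamma$ be a separatrix of $\sigma$. It is not covered, because $\mu$ is exceptional. We assume that $\Gamma\not\subset W^s(\sing)$ and show that it lies in the stable manifold of a periodic orbit.

Let $x_0$ be the exit point of $\Gamma$, and let $x_{k+1}=P_k(x_k)$ be its successive images under charts. An arc of $W$ crossing $W^s(\sigma)$ gives a $u$-arc $c_0$ with end $x_0$ and $c_0\setminus\{x_0\}\subset W$.

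There are only finitely many singular leaves. So there is $\delta>0$ such that every $u$-arc of flux at most $\delta$ which meets a covered singular leaf is entirely covered. Assume $|c_0|\le\delta$. Define $c_{k+1}$ to be the subarc of $P_k(c_k)$ with end $x_{k+1}$ and flux $\min\{2|c_k|,\delta\}$. This is possible because $c_k$ meets no singular leaf. Indeed, $x_k$ is not on one, and a crossing at a point of $W$ would make $x_k$ covered. Thus $|c_k|=\delta$ for large $k$.

We can now find $k<l$, with $l-k$ as large as we like, such that $x_k$ and $x_l$ are arbitrarily close and $c_k,c_l$ point in the same direction. If their stable leaves were different, one of these leaves would cross the other arc at a point of $W$, and $\Gamma$ would be covered. So the leaves coincide. Then, for some large $t$, the map $\phi_t$ contracts a closed ball in $W^{ss}_{\loc}(x_k)$ into itself. Its fixed point is periodic and attracts $\Gamma$.
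\end{proof}

\section{The rigidity of the periods}\label{se:twoflows}

We now work in the setting of Theorem~\ref{th:A}. Primes denote objects of the second flow, so $p'=hp$, $\sigma'=h\sigma$ and $W'=W^u(p')$.

\subsection{Induced maps and proof of the main results}

For regular $x$ we have $h(\phi_tx)=\phi'_{s(x,t)}(hx)$, where $s$ is continuous and increasing in $t$. So $h$ and $h^{-1}$ send orbit segments of bounded duration, starting in a compact set of regular points, to segments of bounded duration.

Take cross-sections at $x$ and at a point of the orbit of $hx$. Composing $h$ with the holonomy of the flow gives an \emph{induced map} $\hat h$, a local homeomorphism between their intersections with $A$ and $A'$. At a periodic orbit $\gamma$, the induced map $\hat h_\gamma$ conjugates the local return maps.

In particular, $\hat h_p$ sends the curve $w^u$ injectively into the corresponding curve of $p'$, and hence onto a neighborhood of the fixed point. It follows that $h(W)=W'$ and that induced maps send $u$-arcs of $W$ to $u$-arcs of $W'$. Both $A$ and $A'$ have dense forward orbits, so both satisfy (S), by Proposition~\ref{pr:known}.

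Theorem~\ref{th:A} rests on two propositions.

\begin{proposition}\label{pr:power}
Let $c\subset W\cap\Sigma$ be a $u$-arc crossing $W^s(\sigma)$, and let $\hat h:c\to c'\subset W'\cap\Sigma'$ be an induced map. Use flux coordinates which vanish at the crossing points and are positive on the parts that follow $\Gamma$ and $h\Gamma$. Then there is $C_0>0$ such that, as $x\to0^+$,
\begin{equation}\label{eq:power}
\hat h(x)=C_0x^\kappa\big(1+O(x^\theta)\big),\qquad \kappa=\lambda^u(\sigma')/\lambda^u(\sigma).
\end{equation}
\end{proposition}

\begin{proposition}\label{pr:linear}
Suppose that an induced map between $u$-arcs of $W$ and $W'$ satisfies \eqref{eq:power} for some $\kappa>0$. Then $\omega'\circ\hat h_p$ is a constant multiple of $\omega$ on $w^u$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:A}]
By the two propositions, $\hat h_p$ is linear in the coordinates $\omega$ and $\omega'$. So it is a $C^r$ diffeomorphism on $w^u$. Every local transversal in $W$ is the image of a piece of $w^u$ under a holonomy of the flow. This proves item (1). In particular, the map in \eqref{eq:power} is a diffeomorphism at $x=0$. Hence $\kappa=1$, which is item (3).

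For item (2), take a $u$-arc $E\subset W$ crossing the local stable manifold of $\gamma$ at $e$. Choose points $x_n$ as in Lemma~\ref{le:inclination}, with $\omega(y)\neq0$. Their images under $\hat h_\gamma$ satisfy the hypotheses of that lemma for $h\gamma$. Therefore
\[
|[e,x_n]|\asymp m(\gamma)^{-n}\qquad\text{and}\qquad |\hat h_\gamma[e,x_n]|\asymp m(h\gamma)^{-n}.
\]
The two fluxes are comparable by item (1), so the multipliers agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:B}]
Put $\chi=\ent(\mu)=\int\log J_1\,d\mu$, and take the horseshoes $K_n$ of Proposition~\ref{pr:known}. Their periodic orbits satisfy $\log m(\gamma)/\per(\gamma)=\chi+o(1)$, uniformly as $n\to\infty$. By Theorem~\ref{th:A}, so do the orbits $h\gamma$.

If $h$ commutes with the flows, then $h_*\mu$ is a limit of measures on such orbits $h\gamma$. So $\int\log J_1'\,dh_*\mu=\chi=\ent(h_*\mu)$. As $h_*\mu$ is ergodic, it is physical.

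In general, $h(K_n)$ contains no singularities, so it is hyperbolic and expansive. Its topological entropy is then at least the growth rate of its periodic orbits \cite{BW}, which equals the topological entropy of $K_n$. Choose ergodic measures $\eta_n$ on $h(K_n)$ with $\ent(\eta_n)\ge\chi-o(1)$. The flow on $h(K_n)$ is orbit equivalent to the suspension of a shift, so $\eta_n$ is a limit of periodic measures. Hence $\int\log J_1'\,d\eta_n\to\chi$.

Any limit $\eta$ of the $\eta_n$ satisfies $\ent(\eta)\ge\chi=\int\log J'_1\,d\eta$. By Proposition~\ref{pr:known}, $\eta$ has entropy $\chi$ and is a convex combination of ergodic physical measures supported in $A'$. Finally, the positive Lyapunov exponent of an ergodic physical measure equals its entropy.
\end{proof}

It remains to prove the two propositions.

\subsection{From the periods to a power law}

\subsubsection{An invariant of homoclinic orbits}

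Let $T=\per(p)=\per(p')$. For $x\in W^s(p)$, define $\Theta^s(x)\in\RR/T\ZZ$ by requiring that $x$ and $\phi_{\Theta^s(x)}(p_0)$ be forward asymptotic. Define $\Theta^u$ on $W$ in the same way, using backward time. If $\varrho$ is the return time of $R$, then
\[
\Theta^s=-\sum_{k\ge0}(\varrho\circ R^k-T)\ \text{ on }w^s,\qquad
\Theta^u=\sum_{k\ge1}(\varrho\circ R^{-k}-T)\ \text{ on }w^u .
\]
In particular, $\Theta^u$ is locally Lipschitz on the surface $W$. The difference $\mathcal L=\Theta^u-\Theta^s$ is constant on each homoclinic orbit of $p$.

\begin{lemma}\label{le:homoclinic}
We have $\mathcal L'(hx)=\mathcal L(x)$ for every $x\in W\cap W^s(p)$.
\end{lemma}

\begin{proof}
The intersection at $x$ is transverse, since $W$ is tangent to $E^{cu}$. Take points $x^-\in w^u$ and $x^+=\phi_u(x^-)\in w^s$ on the orbit of $x$. For large $n$, the Birkhoff--Smale theorem gives a periodic orbit $\gamma_n\subset A$ with the following description. It starts at a point tending to $x^+$, makes $n$ turns near $p$, arrives at a point tending to $x^-$, and closes up by following the segment from $x^-$ to $x^+$.

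The $k$-th of these returns is at distance $O(e^{-\theta k}+e^{-\theta(n-k)})$ from $p_0$. By dominated convergence,
\[
\per(\gamma_n)-nT\longrightarrow u+\sum_{k\ge0}\big(\varrho(R^kx^+)-T\big)+\sum_{k\ge1}\big(\varrho(R^{-k}x^-)-T\big),
\]
and this limit equals $\mathcal L(x)$ modulo $T$. The orbits $h\gamma_n$ have the same description with respect to $hx$, and they have the same periods.
\end{proof}

\subsubsection{The equivalence respects stable holonomy}

By \eqref{eq:nonexc} there are $w\in\Gamma$ and $v\in W$ with $v\in W^{ss}_{\loc}(w)$. Sliding along local stable leaves defines a H\"older map $\pi$ from a neighborhood of $w$ to a small disc of $W$ around $v$.

\begin{lemma}\label{le:holonomy}
After moving $w$ and $v$ forward by the same time, we can find points $w'$ and $v'$ on the orbits of $hw$ and $hv$ such that $v'\in W^{ss}_{\loc}(w')$ and the corresponding map $\pi'$ has the following property. Let $q\in A\cap W^s(p)$ be near $w$, and let $q'$ be a point near $w'$ obtained from $hq$ by following the segment from $hw$ to $w'$. Then $\pi'(q')$ and $h(\pi q)$ lie on the same orbit.
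\end{lemma}

\begin{proof}
Suppose first that $w\notin W^s(\sing)$. Move forward until $w\in\Sigma$ and $v$ is very close to $w$. For $q$ near $w$, the forward orbits of $q$ and $\pi q$ then stay very close. By uniform continuity, so do those of $hq$ and $h(\pi q)$, after reparametrization. Apply Lemma~\ref{le:expansive} to the second flow, first with $q=w$ and then with $q\in W^s(p)$. This gives the statement with $w'=hw$.

Now suppose that $w\in W^s(\sigma_1)$ for a singularity $\sigma_1$. Then $hw$ and $hv$ converge to $\sigma_1'=h\sigma_1$. For $q\in W^s(p)$ near $w$, the orbits of $q$ and $\pi q$ spend a long time near $\sigma_1$. From the moment they leave its box they stay very close. By Lemma~\ref{le:expansive}, the orbits of $hq$ and $h(\pi q)$ leave the box of $\sigma_1'$ on the same stable leaf of an exit section.

These two orbits therefore pass on the same side of $\sigma_1'$. Such points $q$ accumulate on $w$, so the orbits of $hw$ and $hv$ arrive on the same side as well. Lemma~\ref{le:sides} provides $w'$ and $v'$.

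The orbit of $\pi'(q')$ also leaves the box on the stable leaf just mentioned. Both it and the orbit of $h(\pi q)$ come from a small disc of $W'$ around $v'$. The orbits of this disc which reach the given exit section do so along one $u$-arc, and a $u$-arc meets each stable leaf at most once. So the two orbits coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:power}]
Apply Lemma~\ref{le:passage} with a cross-section at $w$. For small $x>0$ put
\[
\Delta(x)=\Theta^u(e(x))-\Theta^u(\pi e(x))=\Theta^u(x)+t(x)-\Theta^u(\pi e(x)).
\]
Since $\Theta^u$ is Lipschitz and $\pi$ is H\"older, $\Delta$ has a continuous real lift with
\[
\Delta(x)=-\frac{\log x}{\lambda^u(\sigma)}+\mathrm{const}+O(x^\theta).
\]
Define $\Delta'$ in the same way from $c'$, $w'$ and $\pi'$. It has the analogous expansion.

If $x\in W^s(p)$, then $e(x)$ and $\pi e(x)$ are homoclinic points with the same value of $\Theta^s$. So $\Delta(x)=\mathcal L(e(x))-\mathcal L(\pi e(x))$. By Lemmas~\ref{le:homoclinic} and~\ref{le:holonomy}, $\Delta(x)=\Delta'(\hat hx)$ modulo $T$. Such points $x$ are dense, by Lemma~\ref{le:dense}. Hence the continuous function $\Delta-\Delta'\circ\hat h$ takes values in $T\ZZ$, and it is constant. This gives
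\[
\log\hat h(x)=\kappa\log x+\mathrm{const}+O(x^\theta)+O(\hat h(x)^\theta).
\]
In particular $\hat h(x)\asymp x^\kappa$, and \eqref{eq:power} follows with a smaller $\theta$.
\end{proof}

\subsection{From a power law to linearity}

From now on we fix $\theta$ and $b$ so that \eqref{eq:power} holds and Lemma~\ref{le:charts} holds for both flows. Put
\[
N_0=\kappa+2,\qquad \beta=\frac{\theta b}{100N_0}.
\]
Then choose $\delta>0$ small in terms of $\beta$ and of the two families of charts.

\subsubsection{Chains}

A \emph{chain} on a $u$-arc $I$ is a composition $\Psi=P_{n-1}\circ\dots\circ P_0$ of charts, with $n\ge0$, such that the arcs $I_0=I$ and $I_{k+1}=P_k(I_k)$ satisfy
\begin{equation}\label{eq:chain}
|I_k|\le\delta\qquad\text{and}\qquad |I_k|^{1-\beta}\le\min_{I_k}r,\qquad 0\le k<n.
\end{equation}
A chain on $I$ is also a chain on each subarc $K\subset I$. Write $J_\Psi$ for its flux derivative and $K_k$ for the successive images of $K$. The flux doubles at each step, so Lemma~\ref{le:charts}(d) gives
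\begin{equation}\label{eq:distortion}
\osc_K\log J_\Psi\le C\sum_{k<n}|K_k|^{\beta\theta}\le C_\beta\min\{\delta,|\Psi K|\}^{\beta\theta}\le\log2 .
\end{equation}
By Lemma~\ref{le:charts}(a), we also have $|\Psi I|\le C\delta^\beta\le1$ when $n\ge1$.

\begin{lemma}\label{le:extend}
Let $\Psi$ be a chain on $I$ with $\ell=|\Psi I|\le\delta$. There is a chart $P$ for which one of the following holds:
\begin{enumerate}
\item $P\circ\Psi$ is a chain on $I$;
\item $P\circ\Psi$ is a chain on a subarc $K$ with $|K|\ge\frac12\ell^{2\beta}|I|$, and $J_P\ge\ell^{-b/2}$ on $\Psi K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chart whose domain contains $\Psi I$. If (1) fails, the chart is singular and $r\le2\ell^{1-\beta}$ on $\Psi I$. By Lemma~\ref{le:charts}(c), $r\ge c\ell$ on one of the outer thirds of $\Psi I$. Choose in that third an arc $\Psi K$ of flux $\ell^{1+2\beta}$. It satisfies \eqref{eq:chain}, because $(1+2\beta)(1-\beta)>1$ and $\delta$ is small. The two inequalities in (2) follow from \eqref{eq:distortion} and Lemma~\ref{le:charts}(b).
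\end{proof}

We call the second alternative a \emph{cut of size $\ell$}.

\subsubsection{Growing an arc in both flows}

For small $d>0$, let $I^d=[d,d+d^{1+\theta/8}]\subset c$. For arcs $K\subset I^d$ put
\[
\|K\|=\frac{|K|}{d},\qquad \|K\|'=\frac{|\hat hK|}{C_0\kappa d^\kappa}.
\]
By \eqref{eq:power}, $\|K\|'=(1+o(1))\|K\|+O(d^\theta)$ as $d\to0$. Therefore
\begin{equation}\label{eq:affine}
\|K\|'/\|K\|\to1\quad\text{uniformly over the arcs with}\quad\max\{\|K\|,\|K\|'\}\ge d^{\theta/2}.
\end{equation}

\begin{lemma}\label{le:both}
For small $d$ there are an arc $K\subset I^d$ with $\|K\|\ge d^{\theta/4}$, a chain $\Psi$ on $K$ and a chain $\Psi'$ on $\hat hK$, such that $|\Psi K|$ and $|\Psi'\hat hK|$ both lie in $(\delta,1]$.
\end{lemma}

\begin{proof}
Start with $K=I^d$ and two empty chains. As long as one of the two images has flux at most $\delta$, extend that chain by Lemma~\ref{le:extend}. If a cut occurs, replace $K$ by the corresponding subarc and restrict the other chain. We show by induction that $\|K\|\ge d^{\theta/4}$ throughout.

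Assume this holds before a cut of size $\ell$. Then $\ell\ge\min\{|K|,|\hat hK|\}\ge d^{N_0}$. In the flow where the cut is made, the new arc has normalized size at least
\[
\tfrac14d^{\theta/4+2\beta N_0}\ge d^{\theta/2}.
\]
So \eqref{eq:affine} applies before and after the cut. It follows that $\|K\|$ is multiplied by at least $\ell^{2\beta}/8\ge\ell^{3\beta}$, and that the new arc still satisfies $|K|,|\hat hK|\ge d^{N_0}$.

Both images have flux at most $1$. So the minimum of the flux derivative of each chain is at most $d^{-N_0}$. A cut of size $\ell$ contributes a factor of at least $\ell^{-b/2}$ to the derivative of its own chain. Hence the product of the sizes of all cuts so far, in both flows, is at least $d^{4N_0/b}$. Therefore
\[
\|K\|\ge d^{\theta/8}\,d^{12\beta N_0/b}\ge d^{\theta/4},
\]
which closes the induction. Each extension at least doubles one of the two derivatives, so the procedure stops.
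\end{proof}

The two chains were built without reference to each other's time. We now check that they end at nearly corresponding places. We use the following consequence of transversality.
\begin{enumerate}
\item[(U)] Let two continuous functions on a connected set give times at which its orbits hit the same cross-section. If they agree at one point, they agree everywhere.
\end{enumerate}

\begin{lemma}\label{le:lag}
For $x\in K$, the points $h(\Psi x)$ and $\Psi'(\hat hx)$ are joined by an orbit segment whose duration is bounded independently of $x$ and $d$.
\end{lemma}

\begin{proof}
Write $h(\Psi x)=\phi'_s(\hat hx)$ and $\Psi'(\hat hx)=\phi'_{t}(\hat hx)$. The duration of $\Psi$ tends to infinity as $d\to0$, so $s>0$ for small $d$.

Suppose that $s\le t-T_0$ with $T_0$ large. The time $s$ falls within some step of $\Psi'$. Let $I'_k$ be the arc at the start of that step. By the expansion of area and \eqref{eq:distortion}, $|I'_k|\le Ce^{-\nu T_0}$. Flow $I'_k$ for the constant time which brings the orbit of $\hat hx$ to $h(\Psi x)$. By Lemma~\ref{le:charts}(a) and \eqref{eq:chain}, the resulting set has diameter at most $C|I'_k|^\beta$.

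The preimage of this set under $h$ has the form $\{\phi_{u(y)}(y):y\in K\}$ with $u$ continuous. It contains $\Psi x$, and its diameter tends to zero as $T_0\to\infty$. By (U), its projection along the flow to the disc containing $\Psi x$ is $\Psi K$. For large $T_0$ this contradicts $|\Psi K|>\delta$. So $t-s$ is bounded above.

If $s>t$, apply the same argument with the two flows exchanged. It bounds the duration of the segment from $h^{-1}(\Psi'\hat hx)$ to $\Psi x$, and hence the duration of its image under $h$.
\end{proof}

\subsubsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{pr:linear}]
By Lemma~\ref{le:dense}, there is $x_d\in K$ such that $\Psi x_d$ is at flux distance at least $\delta/4$ from the ends of $\Psi K$ and reaches a point $e_d\in w^s$ in bounded time. Let $\Phi$ be the holonomy along this segment. It sends part of $\Psi K$ to a $u$-arc $E_d$ which extends a fixed distance on both sides of $e_d$.

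By Lemma~\ref{le:lag}, a segment of bounded duration joins $\Psi'\hat hx_d$ to $\hat h_p(e_d)$. Let $\Phi'$ be the holonomy along it. On neighborhoods of fixed size, the flux derivatives of $\Phi$ and $\Phi'$ are bounded above and below and are H\"older, uniformly in $d$.

Fix small numbers $0<s_1<s$. Let $K_1\subset K$ be an arc with end $x_d$ such that $\Phi\Psi K_1=[e_d,x]$ has flux in $[s_1,s]$. By \eqref{eq:distortion}, $|K_1|/|K|\asymp|[e_d,x]|$. So $\|K_1\|\ge d^{\theta/2}$ for small $d$, and \eqref{eq:affine} applies to $K_1$. In particular $|\Psi'\hat hK_1|=O(s)$. By (U),
\[
\hat h_p\circ\Phi\circ\Psi=\Phi'\circ\Psi'\circ\hat h\quad\text{on }K_1 .
\]
We combine this identity with \eqref{eq:distortion} and \eqref{eq:affine}. There is a number $c_d>0$, independent of $x$, such that
\begin{equation}\label{eq:blowup}
\frac{|\hat h_p[e_d,x]|}{|[e_d,x]|}=c_d\exp\big(O(s^{\beta\theta})+o(1)\big),
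\end{equation}
where $o(1)$ tends to zero as $d\to0$ with $s_1$ and $s$ fixed.

Now take $y,\tilde y\in w^u\setminus\{p_0\}$. Choose points $x_n,\tilde x_n\in E_d$ as in Lemma~\ref{le:inclination}, with $R^nx_n\to y$ and $R^n\tilde x_n\to\tilde y$ uniformly in $d$. Their flux distances to $e_d$ are comparable to $m(p)^{-n}$. Since $\hat h_p$ is uniformly continuous and conjugates the return maps, their images satisfy the hypotheses of the same lemma for $p'$, with limits $\hat h_py$ and $\hat h_p\tilde y$. So, uniformly in $d$,
\[
\frac{|[e_d,x_n]|}{|[e_d,\tilde x_n]|}\to\frac{|\omega(y)|}{|\omega(\tilde y)|},
\qquad
\frac{|\hat h_p[e_d,x_n]|}{|\hat h_p[e_d,\tilde x_n]|}\to\frac{|\omega'(\hat h_py)|}{|\omega'(\hat h_p\tilde y)|}.
\]
Apply \eqref{eq:blowup} with $s_1$ and $s$ comparable to $m(p)^{-n}$. Let first $d\to0$ and then $n\to\infty$. The two limits above must agree. Hence $|\omega'\circ\hat h_p|$ is a constant multiple of $|\omega|$. As $\hat h_p$ is monotone on $w^u$, the proposition follows.
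\end{proof}

This completes the proofs of Theorem~\ref{th:A} and Corollary~\ref{co:B}.

\end{document}
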